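\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ex}{{\rm ex}}
\newcommand{\AAA}{{\mathbf A}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}

\begin{document}

\title{Triple systems without two types of triangles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, F\"uredi, Goorevitch, Holzman and Simonyi found the largest triple
systems on $n$ vertices that contain neither a loose triangle nor three triples
on four vertices. We give a short proof of their theorem for every $n$,
including the list of extremal systems. The proof describes all such systems
with at least $\lfloor\frac14(n-1)^2\rfloor$ triples, and so it yields two more
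of their results at once.
\end{abstract}

\section{Introduction}

\subsection{Notations}

Let $\FF$ be a family of triples on a set $V$ of $n$ vertices. The {\em degree}
of a pair is the number of triples of $\FF$ containing it. The pairs of positive
degree form the {\em shadow} $\partial\FF$, and a pair of degree one is an
{\em own pair} of its triple. The {\em link} $\FF[x]$ is the graph
$\{ab: xab\in\FF\}$ on $V\setminus\{x\}$. We identify graphs with their edge
sets. An {\em isolated edge} of a graph is a component with two vertices. A set
of vertices is {\em independent} if no triple of $\FF$ contains two of its
elements.

\subsection{Triangles in triple systems}

Following~\cite{FFGHS}, we name the four triangles made of triples
\begin{align*}
\AAA&=\{124,135,236\}, & \BB&=\{125,134,234\},\\
\CC&=\{124,134,234\}, & \DD&=\{123,134,235\}.
\end{align*}
Three triples form an $\AAA$, a loose triangle, when their pairwise
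intersections are three different singletons. A system is $\CC$-free when any
four vertices carry at most two triples or, equivalently, when all its links are
triangle-free. We write $\ex(n,\AAA\CC)$ for the largest size of a system on $n$
vertices containing neither $\AAA$ nor $\CC$, and similarly for other lists.

Frankl, F\"uredi, Goorevitch, Holzman and Simonyi~\cite{FFGHS} treated all
fifteen lists. The most involved of their results is the determination of
$\ex(n,\AAA\CC)$ and of the extremal systems, whose number grows exponentially
with $n$. We reprove it, in a somewhat stronger form, in Section~\ref{sec:AC}.
In Section~\ref{sec:more} we deduce their results on $\AAA\BB\CC$ and
$\AAA\CC\DD$. The proofs use no outside results.

\section{Earlier results}

When all four triangles are excluded the maximum is $\lfloor\frac18n^2\rfloor$
(Gy\H{o}ri~\cite{Gy}, see also~\cite{FFGHS}). For $\AAA$ alone it is
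$\binom{n-1}{2}$, as shown by Frankl and F\"uredi~\cite{FF} for large $n$ and by
Cs\'ak\'any and Kahn~\cite{CK} for $n\ge6$.

For $\AAA\CC$ the only earlier proof we know is that of~\cite[Section~9]{FFGHS},
and we take several ideas from it. These are the constructions, the treatment of
five-rings, the three kinds of triples and their count by means of pairs, and
the removal of the isolated edges of a link. Our Lemma~\ref{lem:indep} is their
Lemma~15, the first half of Lemma~\ref{lem:reduce} adapts their Lemma~14, and
the count that ends our Case~1 resembles the one ending their Case~5.

The proof in~\cite{FFGHS} applies an inequality of F\"uredi~\cite{Fu}, on pairs
joined by a path of length two, within each component of an auxiliary graph. It
has to classify the graphs for which that inequality is tight or nearly tight,
and then it goes through six cases. We count at single vertices instead, using
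the one-line degree inequality known as the friendship paradox (see
Feld~\cite{Fe}, and Cantwell, Kirkley and Newman~\cite{CKN} for the form needed
here). The count leads to vertices whose non-neighbors in the shadow form an
independent set, and one reduction applies to all such vertices. The components,
F\"uredi's inequality and the classification are no longer needed, and two short
cases remain.

\section{Excluding $\AAA$ and $\CC$}\label{sec:AC}

\subsection{The constructions}

Put $g(n):=\lfloor\frac14(n-1)^2\rfloor$. Then $4g(n)\ge n^2-2n$ and
\begin{equation}\label{eq:g}
g(n)-g(n-2k)=k(n-2k)+2\binom k2 .
\end{equation}

For $m\ge1$ let $\FF^*_m$ be the system on $m$ vertices obtained by adding one
common new vertex to all edges of
$K_{\lfloor (m-1)/2\rfloor,\lceil (m-1)/2\rceil}$. It has $g(m)$ triples. A
{\em five-ring} is a copy of $\{123,234,345,451,512\}$, and has $g(5)+1$
triples. These systems have bipartite links. They are also $\AAA$-free, since
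$\AAA$ has six vertices and none of them lies in all three triples.

The {\em $2$-extension} of a system on $V$ adds two vertices $1,2$ and the
triples $12v$ for $v\in V$. The {\em $4$-extension} adds four vertices
$1,2,3,4$, the triples $12v$ and $34v$ for $v\in V$, and the triples $123$ and
$234$.

Neither operation creates a $\CC$, because old links gain only isolated edges
and new links are forests. Suppose that a copy of $\AAA$ uses a new triple, by
symmetry one containing $12$. Another triple of the copy contains exactly one of
$1,2$, so it is $234$. Then some triple of the copy contains exactly one of
$3,4$, so it is $123$. This is impossible, as $123$ and $234$ share two
vertices.

Call a system {\em standard} if it arises by a possibly empty sequence of $2$-
and $4$-extensions from a {\em base}, which is some $\FF^*_m$ or a five-ring.
Standard systems are $\AAA\CC$-free. By~\eqref{eq:g}, a standard system on $n$
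vertices has $g(n)$ triples if its base is $\FF^*_m$, and $g(n)+1$ triples if
its base is a five-ring. Accordingly, let
\[
f(n):=\begin{cases} g(n)+1 & \text{if $n\ge5$ is odd,}\\
g(n) & \text{otherwise.}\end{cases}
\]

\begin{thm}[{\cite[Theorem 13]{FFGHS}}]\label{thm:AC}
For every $n\ge1$ we have $\ex(n,\AAA\CC)=f(n)$. For even $n\ge4$ the extremal
systems are exactly the standard systems with a base $\FF^*_m$, $m$ even. For
odd $n\ge5$ they are exactly the standard systems based on a five-ring.
\end{thm}

In view of the sizes just computed, this follows at once from the next theorem.

\begin{thm}\label{thm:main}
Every $\AAA\CC$-free system with $n\ge1$ vertices and at least $g(n)$ triples is
contained in a standard system on the same vertices.
\end{thm}

\subsection{Preparations for the proof}

In this subsection $\FF$ is any $\AAA\CC$-free system.

\begin{obs}\label{obs:two}
If $abp,bcq,car\in\FF$ and $p,q,r\notin\{a,b,c\}$, then exactly two of $p,q,r$
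are equal. Moreover, every triple of $\FF$ has an own pair.
\end{obs}

Indeed, we get an $\AAA$ if $p,q,r$ are distinct and a $\CC$ if they all
coincide. If $abc\in\FF$ had no own pair, then such $p,q,r$ would exist, and the
two equal ones would give a $\CC$ containing $abc$.

\begin{obs}\label{obs:ring}
A triple of $\FF$ with at least two vertices in a five-ring of $\FF$ belongs to
that five-ring.
\end{obs}

Indeed, up to rotation any other such triple is $124$, $12v$ or $13v$, with $v$
outside the ring. The first forms a $\CC$ with $123,234$, the second an $\AAA$
with $234,451$, and the third an $\AAA$ with $345,512$.

\medskip

Call a pair {\em heavy} if it has degree at least two and does not lie in a
five-ring. By the two observations there are three kinds of triples:
\begin{itemize}
\item triples of five-rings, whose pairs have degrees $1,2,2$;
\item triples with at least two own pairs;
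\item {\em thin} triples, which have one own pair and two heavy pairs.
\end{itemize}
The common vertex of the heavy pairs of a thin triple is its {\em apex}. Let $H$
be the graph of heavy pairs, and let $G$ be the graph of own pairs of thin
triples.

\begin{lem}\label{lem:indep}
Every neighborhood $N_G(u)$ is independent.
\end{lem}

\begin{proof}
Let $ux,uz\in G$ come from the thin triples $uxy,uzw$, and suppose that
$xzt\in\FF$. A thin triple has only one own pair, so $uxz\notin\FF$. Hence
$y,w,t\notin\{u,x,z\}$, and exactly two of $y,w,t$ are equal.

Suppose that $y=w\ne t$. As $xy$ is heavy, there is a triple $xyp$ with
$p\ne u$. Here $p\ne z$, since $xyz,uxy,uzy$ would form a $\CC$.
Observation~\ref{obs:two} applied to $xyp,yzu,zxt$ gives $p=t$. Thus
$xyt\in\FF$, and by symmetry $zyt\in\FF$. With $xzt$ these form a $\CC$.

By symmetry we may now assume that $t=y\ne w$. Take a triple $uyp$ with
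$p\ne x$. Here $p\ne z$, since $uz$ is an own pair of $uzw$. The observation
applied to $uyp,yzx,zuw$ gives $p=w$. Next take a triple $zwq$ with $q\ne u$.
Here $q\ne y$, since $zwy,uzw,uyw$ would form a $\CC$. The observation applied
to $zwq,wyu,yzx$ gives $q=x$. Now $uyx,yxz,xzw,zwu,wuy$ form a five-ring,
although $uxy$ is thin.
\end{proof}

Let $I(x)$ consist of $x$ and all vertices $z$ for which $xz$ has degree zero.
Call $x$ {\em rigid} if $I(x)$ is independent. This is always so when
$|I(x)|\le2$.

\begin{lem}\label{lem:rigid}
Let $x$ be rigid, and let $Q$ be the vertex set of a component of $\FF[x]$ with
$|Q|\ge2$. If $T\in\FF$ avoids $x$ and $|T\cap Q|=1$, then $T\setminus Q$ is an
isolated edge of $\FF[x]$.
\end{lem}

\begin{proof}
Write $T=abc$ with $a\in Q$, and choose $aa'\in\FF[x]$. An edge $bb'\in\FF[x]$
with $b'\ne c$ would lie outside $Q$, so $xaa',xbb',abc$ would form an $\AAA$.
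The same holds with $b$ and $c$ exchanged. Thus $bc$ is the only possible edge
of $\FF[x]$ at $b$ or $c$. It is present, for otherwise $T$ would have the two
vertices $b,c$ in $I(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: reduction at a rigid vertex}

Let $\FF$ be a counterexample with $n$ as small as possible. A $\CC$-free system
on $n\le4$ vertices lies in a copy of $\FF^*_n$, so $n\ge5$. By minimality, an
$\AAA\CC$-free system on $t<n$ vertices has at most $f(t)$ triples.

\begin{lem}\label{lem:reduce}
If $x$ is a rigid vertex of $\FF$, then $\FF[x]$ has no isolated edge and $x$
lies in no five-ring.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_k$ be all the isolated edges of $\FF[x]$, let $K$ be their
union, and suppose that $k\ge1$. Every triple meeting $K$ contains some $e_i$.
This is clear for triples through $x$, and follows from Lemma~\ref{lem:rigid}
for the others. Let $\FF'$ be the system induced on $V\setminus K$, and let
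$m_{ij}\le2$ be the number of triples inside $e_i\cup e_j$. Then
\[
g(n)\le|\FF|\le|\FF'|+k(n-2k)+\sum_{i<j}m_{ij},
\]
so~\eqref{eq:g} gives $|\FF'|\ge g(n-2k)+\sum_{i<j}(2-m_{ij})$. By minimality
$\FF'$ lies in a standard system on $V\setminus K$. In particular
$|\FF'|\le g(n-2k)+1$, so every $m_{ij}$ is positive.

Write $i\to j$ if some triple consists of $e_i$ and a vertex of $e_j$. Any two
indices are joined by at least one arrow, and a directed triangle would give an
$\AAA$. Hence $i\to j\to l$ implies $i\to l$ for distinct $i,j,l$. The indices
therefore split into a sequence of classes, with arrows in both directions
within a class, and otherwise only from later classes to earlier ones. As there
is no directed triangle, each class has one or two elements. For a class
$\{i,j\}$ we can write $e_i=12$ and $e_j=34$ so that the two triples inside
$e_i\cup e_j$ are $123$ and $234$. Now start from the standard system containing
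$\FF'$ and add the classes in order, each by a $2$- or $4$-extension. The result
is standard and contains $\FF$, a contradiction.

Next suppose that $x$ lies in a five-ring, and let $Q$ be the set of its other
four vertices. By Observation~\ref{obs:ring}, $Q$ spans a component of $\FF[x]$.
Since $\FF[x]$ has no isolated edge, Lemma~\ref{lem:rigid} shows that every
triple meeting $Q$ has at least two vertices in $Q\cup\{x\}$, and hence belongs
to the ring. If $n=5$ then $\FF$ is the ring, which is standard. Otherwise we
use $g(n)\le|\FF|\le5+f(n-4)$. For $n=6$ this reads $6\le5$, and for $n\ge7$ it
contradicts $g(n)-g(n-4)=2n-6\ge8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the count}

Give weight $2$ to the pairs of $G$, weight $0$ to those of $H$, and weight $1$
to the remaining pairs of $\partial\FF$. Let each pair share its weight equally
among the triples containing it. A triple of any of the three kinds receives at
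least $2$, so $2|\FF|\le|\partial\FF|+|G|-|H|$. Write $d(x)$ and $h(x)$ for the
degrees of $x$ in $G$ and $H$. Its degree in $\partial\FF$ is $n-|I(x)|$, and
therefore
\begin{equation}\label{eq:count}
4|\FF|\le\sum_{x\in V}\bigl(n-|I(x)|+d(x)-h(x)\bigr).
\end{equation}

If $d(x)>0$, choose a $G$-neighbor $u$ of $x$ with $d(u)$ largest, and put
$J(x):=N_G(u)$. If $d(x)=0$, put $J(x):=\emptyset$. By Lemma~\ref{lem:indep},
$J(x)$ is an independent subset of $I(x)$. A maximum is at least an average, so
\begin{equation}\label{eq:friend}
\sum_{x\in V}|J(x)|\ \ge\
\sum_{xu\in G}\left(\frac{d(u)}{d(x)}+\frac{d(x)}{d(u)}\right)
\ \ge\ 2|G|\ =\ \sum_{x\in V}d(x).
\end{equation}
Equality throughout~\eqref{eq:friend} requires $d(x)=d(u)$ for all $xu\in G$,
and then $|J(x)|=d(x)$ for every $x$. Define
\[
\sigma(x):=|I(x)\setminus J(x)|+h(x).
\]
From~\eqref{eq:count}, \eqref{eq:friend} and $|\FF|\ge g(n)$ we obtain
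\begin{equation}\label{eq:core}
\sum_{x\in V}\sigma(x)\ \le\ n^2-4|\FF|\ \le\ 2n .
\end{equation}

\subsubsection{Case 1: $\sigma(x)\le1$ for some vertex $x$}

If $d(x)=0$, then $I(x)=\{x\}$ and $h(x)=0$. If $d(x)>0$, then $x$ lies in a
heavy pair, so $h(x)=1$ and $I(x)=J(x)$. Either way $x$ is rigid. By
Lemma~\ref{lem:reduce}, in every triple $xab$ one of the pairs $xa,xb$ is heavy.
This excludes the first alternative, in which $x$ lies in a triple but in no
heavy pair.

Thus $X:=I(x)=N_G(u)$ for a $G$-neighbor $u$ of $x$, and every triple through
$x$ contains the unique $H$-neighbor $y$ of $x$. The vertex set is partitioned
into $\{y\}$, $X$ and $S:=\{s: xys\in\FF\}$. A triple $yss'$ with $s,s'\in S$
would form a $\CC$ with $xys,xys'$. Since $X$ is independent, every triple
through $y$ has the form $yzs$ with $z\in X$ and $s\in S$. Put
\[
U:=\{s\in S: yzs\in\FF\text{ for some }z\in X\setminus\{x\}\}.
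\]
The thin triple containing $xu$ is $xuy$, so $u\in S$ and $uy$ is heavy. Hence
there is a triple $yz_0u$ with $z_0\in X\setminus\{x\}$. In particular
$|X|+|U|\ge3$.

We claim that every triple $T$ avoiding $y$ lies in $S\setminus U$. Such a
triple avoids $x$ and has at least two vertices in $S$. Consequently:
\begin{itemize}
\item[$(*)$] If $yzs\in\FF$ with $z\in X\setminus\{x\}$ and $s\in S$, then $T$
contains both of $z,s$ or neither.
\end{itemize}
Indeed, otherwise $T,yzs,xys'$ form an $\AAA$ for any
$s'\in(T\cap S)\setminus\{s\}$.

The pair $z_0u\in G$ is an own pair of $yz_0u$, so $(*)$ gives $u\notin T$. Thus
all triples through $u$ contain $y$. As $X=N_G(u)$, it follows that $yzu\in\FF$
for every $z\in X$. Applying $(*)$ to these triples shows that $T$ misses $X$,
and applying it once more shows that $T$ misses $U$. This proves the claim.

Let $a:=|X|+|U|\ge3$ and $t:=|S\setminus U|$, so that $a+t=n-1$. At most
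$|X||U|+t$ triples contain $y$, and at most $f(t)\le\frac14t^2$ triples avoid
it. Hence
\[
(n-1)^2-1\ \le\ 4|\FF|\ \le\ a^2+4t+t^2\ =\ (n-1)^2-2t(a-2),
\]
which forces $t=0$. So all triples contain $y$, and $\FF[y]$ is a bipartite
graph with $n-1$ vertices and at least $g(n)$ edges. This makes $\FF$ a copy of
$\FF^*_n$, a contradiction.

\subsubsection{Case 2: $\sigma(x)\ge2$ for every vertex $x$}

Now equality holds throughout~\eqref{eq:core}, and hence
throughout~\eqref{eq:friend}. So $4|\FF|=n(n-2)$, which makes $n$ even and at
least $6$. Also $\sigma(x)=2$ and $|J(x)|=d(x)$ for every $x$. In particular $H$
has maximum degree at most $2$. Every $G$-neighbor of $x$ is reached from $x$ by
a path of two edges in $H$, so $d(x)\le h(x)$. Therefore
\[
|I(x)|=d(x)+2-h(x)\le2,
\]
and every vertex is rigid.

A triple with own pairs $xa,xb$ would give an isolated edge $ab$ of $\FF[x]$.
Thus, by Lemma~\ref{lem:reduce}, all triples are thin. Each consists of its apex
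and the two $H$-neighbors of the apex, so $\frac14n(n-2)=|\FF|\le n$. It follows
that $n=6$ and every vertex is an apex. Then $H$ is $2$-regular. It has no
triangle, because the two $H$-neighbors of an apex form an own pair. So $H$ is a
hexagon $123456$, and the triples $123,345,561$ form an $\AAA$. This
contradiction proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:AC}.\qed

\section{Excluding $\BB$ or $\DD$ as well}\label{sec:more}

Let $\TT_n$ be the system on $n$ vertices obtained from $\FF^*_1$ or $\FF^*_2$
by $2$-extensions alone. This is the transitive tournament construction
of~\cite{FFGHS}. Each of its triples has at least two own pairs, so it is
$\DD$-free. The system $\FF^*_n$ is $\BB$-free, since the triples of $\BB$ have
no common vertex.

\begin{cor}[{\cite[Theorem 11 and Corollary 9]{FFGHS}}]
We have
\[
\ex(n,\AAA\BB\CC)=\ex(n,\AAA\CC\DD)=g(n).
\]
Up to isomorphism, the only extremal systems are $\FF^*_n$ and $\TT_n$,
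respectively.
\end{cor}

\begin{proof}
Let $\FF$ be $\AAA\BB\CC$-free or $\AAA\CC\DD$-free, with $|\FF|\ge g(n)$. By
Theorem~\ref{thm:main}, either $\FF$ is standard, or it lacks a single triple of
a standard system based on a five-ring. The system $\{v12,123,234,34v\}$
contains both $\BB$ (omit $234$) and $\DD$ (omit $34v$). It appears in every
$4$-extension, and any four triples of a five-ring form a copy of it. So $\FF$
arises from some $\FF^*_m$ by $2$-extensions alone.

Note that $\FF^*_m$ and $\TT_m$ are isomorphic for $m\le4$. The $2$-extension of
a system with a triple $abc$ contains the copy $12a,12b,abc$ of $\BB$. Hence, if
$\FF$ is $\BB$-free, either no extension is used or $n\le4$, and $\FF$ is a copy
of $\FF^*_n$. For $m\ge5$ the bipartite graph defining $\FF^*_m$ has a path of
three edges, which gives a $\DD$. Hence, if $\FF$ is $\DD$-free, then $m\le4$
and $\FF$ is a copy of $\TT_n$.
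\end{proof}

\begin{thebibliography}{9}

\bibitem{CKN} G. T. Cantwell, A. Kirkley and M. E. J. Newman, The friendship
paradox in real and model networks, arXiv:2012.03991.

\bibitem{CK} R. Cs\'ak\'any and J. Kahn, A homological approach to two problems
on finite sets, {\em J. Algebraic Combin.} {\bf 9} (1999), 141--149.

\bibitem{Fe} S. L. Feld, Why your friends have more friends than you do,
{\em Amer. J. Sociology} {\bf 96} (1991), 1464--1477.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type
problems, {\em J. Combin. Theory Ser. A} {\bf 45} (1987), 226--262.

\bibitem{FFGHS} P. Frankl, Z. F\"uredi, I. Goorevitch, R. Holzman and
G. Simonyi, Triangle-free triple systems, arXiv:2405.16452.

\bibitem{Fu} Z. F\"uredi, The maximum number of edges in a minimal graph of
diameter~2, {\em J. Graph Theory} {\bf 16} (1992), 81--98.

\bibitem{Gy} E. Gy\H{o}ri, Triangle-free hypergraphs, {\em Combin. Probab.
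Comput.} {\bf 15} (2006), 185--191.

\end{thebibliography}

\end{document}
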